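\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}

\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Kb}[1]{\mathscr{K}^b(#1)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\begin{center}
{\Large\bf Derived equivalence classes of centralizer matrix algebras\\[1mm] over fields and principal ideal domains}
\end{center}
\begin{center}
Claude\\
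Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Li and Xi decided when the centralizers of two square matrices over a field are Morita, derived or almost $\nu$-stable derived equivalent. We remove the assumption that the second algebra is a centralizer: every algebra derived equivalent to a centralizer matrix algebra is isomorphic to one. We then answer their question about principal ideal domains. If the centralizer of a matrix has the same dimension over all residue fields, we determine from the invariant factors all orders that are Morita or derived equivalent to it. This covers all permutation matrices; over $\ZZ$ their complete invariant is the set of greatest common divisors of cycle lengths. For unrestricted matrices over a principal ideal domain that is not a field, the problem contains the isomorphism problem for finite-dimensional local algebras.
\end{abstract}

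{\footnotesize\tableofcontents}

\section{Introduction}

By Rickard's theorem \cite{R1}, the algebras derived equivalent to a given algebra are the endomorphism algebras of its tilting complexes. A derived classification of a family of algebras therefore has two parts. One must decide which members of the family are equivalent to each other, and one must find the algebras outside the family that are equivalent to a member. The second part concerns all tilting complexes at once, and invariants computed inside the family do not settle it.

This article treats both parts for the \emph{centralizer matrix algebras}
$$S_n(c,R):=\{a\in M_n(R)\mid ac=ca\},\qquad c\in M_n(R).$$
For a field $R$, Li and Xi solved the first part. They defined $M$-, $D$- and $AD$-equivalence of matrices by means of elementary divisors and proved the following.

\medskip
\noindent\textbf{Theorem} (Li--Xi \cite[Theorem 1.1]{LX}). Over a field $R$, the algebras $S_n(c,R)$ and $S_m(d,R)$ are Morita, derived or almost $\nu$-stable derived equivalent precisely when $c$ and $d$ are $M$-, $D$- or $AD$-equivalent, respectively.

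\medskip
Stable and singular equivalences between these algebras were described in \cite{LX2} and \cite{CX}, and Hu, Liu and Zhao expressed $D$-equivalence through the center and the zeroth Hochschild homology \cite{HLZ}. These classifications also compare two centralizers over a field. Concerning the second part, we know of two results. Sauter classified the tilting complexes over the Auslander algebra of $R[x]/(x^s)$ and showed that the basic ones all have this algebra as their endomorphism algebra \cite{Sa}. Hu, Ma, Zhang and Zhao proved that the endomorphism algebras of tilting \emph{modules of projective dimension at most one} over $S_n(c,R)$ are exactly the centralizer matrix algebras derived equivalent to $S_n(c,R)$ \cite{HMZZ}. We consider two questions, the second of which is \cite[Question 3]{LX}.

\smallskip
{\bf Question A}: Which algebras are derived equivalent to $S_n(c,R)$?

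{\bf Question B}: Does the theorem of Li and Xi extend to principal ideal domains?

\smallskip
Over a field, Question A has the following complete answer.

\begin{Theo}\label{field}
Let $R$ be a field, $c\in M_n(R)$, and let $B$ be any finite-dimensional $R$-algebra. Then $B$ is Morita (respectively, derived, or almost $\nu$-stable derived) equivalent to $S_n(c,R)$ if and only if $B\simeq S_m(d,R)$ for some $m$ and some $d\in M_m(R)$ that is $M$-equivalent (respectively, $D$-equivalent, or $AD$-equivalent) to $c$.
\end{Theo}

The matrix $d$ is explicit: a tilting complex can be viewed as a complex of $R[x]$-modules, and $d$ is the action of $x$ on its cohomology.

Now let $R$ be a principal ideal domain. We call $c\in M_n(R)$ \emph{flat} if $M_n(R)/\{ca-ac\mid a\in M_n(R)\}$ is torsion-free. Equivalently, the centralizer of $c$ has the same dimension over all residue fields of $R$; equivalently again, the invariant factors of $c$ commute with reduction modulo primes (Lemma \ref{flat}). Matrices over fields, rational canonical forms and permutation matrices are flat. In Section \ref{sec3} we extend $M$- and $D$-equivalence to flat matrices. By an \emph{order} we mean any $R$-algebra that is free of finite rank over $R$.

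\begin{Theo}\label{pid}
Let $R$ be a principal ideal domain and let $c\in M_n(R)$ be flat.

$(1)$ For a flat matrix $d\in M_m(R)$, the algebras $S_n(c,R)$ and $S_m(d,R)$ are Morita (respectively, derived) equivalent if and only if $c$ and $d$ are $M$-equivalent (respectively, $D$-equivalent).

$(2)$ Every order derived equivalent to $S_n(c,R)$ is isomorphic to $S_m(d,R)$ for a flat matrix $d$.
\end{Theo}

Part (2) fails if $c$ is not flat, and it fails for algebras with torsion (Examples \ref{ex1} and \ref{ex2}). We do not classify the centralizers of non-flat matrices. The next theorem shows that their elementary divisors, even taken over all fields together, cannot do so.

\begin{Theo}\label{wild}
Let $R$ be a principal ideal domain, $p\in R$ a prime element and $k=R/pR$. To every finite-dimensional local $k$-algebra $\Lambda$ one can attach a square matrix $c_\Lambda$ over $R$ with the following properties.

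$(1)$ If $\dim_k\Lambda=\dim_k\Lambda'$, then $c_\Lambda$ and $c_{\Lambda'}$ are similar over every field that is an $R$-algebra.

$(2)$ The centralizer matrix algebras of $c_\Lambda$ and $c_{\Lambda'}$ are derived equivalent if and only if they are Morita equivalent, if and only if $\Lambda\simeq\Lambda'$ as $k$-algebras.
\end{Theo}

When $k$ is algebraically closed of characteristic not $2$, the isomorphism problem for local algebras is known to contain the classification of pairs of matrices up to simultaneous similarity \cite{BBLPS}. Thus the answer to Question B is positive for flat matrices and negative in general.

We record two consequences of Theorem \ref{pid}. The first uses the multiset $\G_c$ of polynomials defined in Subsection \ref{sec3.2}.

\begin{Koro}\label{list}
Let $c\in M_n(R)$ be flat, with $\G_c=\{\{h_1,\dots,h_t\}\}$. An order is derived equivalent to $S_n(c,R)$ if and only if it is Morita equivalent to
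$$\End_{R[x]}\Big(\bigoplus_{j=1}^t R[x]/(h_{\sigma(1)}\cdots h_{\sigma(j)})\Big)$$
for some $\sigma\in\Sigma_t$. If $R$ is a field, these algebras form a single Morita class if and only if, for each irreducible factor $q$ of the minimal polynomial of $c$, the set of exponents of $q$ in the elementary divisors of $c$ has the form $\{\ell,2\ell,\dots,s\ell\}$.
\end{Koro}

For $\sigma\in\Sigma_n$, let $c_\sigma$ be its permutation matrix, and let $\gcd(\sigma)$ be the set of greatest common divisors of the nonempty families of cycle lengths of $\sigma$. Fixed points count as cycles of length one.

\begin{Koro}\label{perm}
For $\sigma\in\Sigma_n$ and $\tau\in\Sigma_m$, the rings $S_n(c_\sigma,\ZZ)$ and $S_m(c_\tau,\ZZ)$ are derived equivalent if and only if they are Morita equivalent, if and only if $\gcd(\sigma)=\gcd(\tau)$.
\end{Koro}

Section \ref{sec2} collects facts on tilting complexes and on cyclic $R[x]$-modules. Section \ref{sec3} studies flat matrices and defines the two equivalence relations. The results above are proved in Section \ref{sec4}. Section \ref{sec5} contains examples and questions.

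\section{Preliminaries}\label{sec2}

\subsection{Notation and conventions}

Throughout, $R$ is a principal ideal domain, possibly a field, and $K$ is its fraction field. The \emph{residue fields} of $R$ are $K$ and the fields $R/pR$ for prime elements $p$. Isomorphisms and equivalences of $R$-algebras are $R$-linear, and maps are composed from right to left. For $c\in M_n(R)$, let $L_c$ be the $R[x]$-module $R^n$ on which $x$ acts as $c$. Thus $S_n(c,R)=\End_{R[x]}(L_c)$.

Let $L$ be a finitely generated module over a commutative noetherian ring, and put $A=\End(L)$. We write $\add L$ for the category of direct summands of finite direct sums of copies of $L$. The functor $\Hom(L,-)$ identifies $\add L$ with the category of finitely generated projective right $A$-modules, so $K_0(A)$ is the split Grothendieck group of $\add L$. An object $X$ of the bounded homotopy category $\Kb{\add L}$ is a \emph{tilting complex} if $\Hom(X,X[i])=0$ for $i\ne0$ and $\add X$ generates $\Kb{\add L}$ as a triangulated category. An algebra $B$ is derived equivalent to $A$ if and only if $B\simeq\End(X)$ for a tilting complex $X$ (see \cite{R1,R2}). It is Morita equivalent to $A$ if and only if $X$ can be chosen to be a module with $\add X=\add L$.

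Almost $\nu$-stable derived equivalences are a special kind of derived equivalences of Artin algebras \cite{HX1}. We need nothing about them beyond the theorem of Li and Xi.

\subsection{Facts on derived and Morita equivalences}

\begin{Lem}\label{basic}
Let $L$ be a finitely generated module over a commutative noetherian ring $Z$, let $X\in\Kb{\add L}$ be a tilting complex, and put $A=\End_Z(L)$ and $B=\End(X)$.

$(1)$ The localization of $X$ at a multiplicative subset of $Z$ is a tilting complex, and its endomorphism algebra is the localization of $B$.

$(2)$ The rule $[\Hom(X,Y)]\mapsto\sum_i(-1)^i[Y^i]$, for $Y\in\add X$, defines an isomorphism $K_0(B)\to K_0(A)$.

$(3)$ If $A$ and $B$ are local rings, then $A\simeq B$ as $Z$-algebras.
\end{Lem}

{\it Proof.} Part (1) holds because $\Hom$ commutes with localization. The map in (2) is induced by Rickard's equivalence between the bounded homotopy categories of finitely generated projective modules \cite{R1}. Part (3) is well known (see \cite{RZ}); we recall the argument. View $X$ as a complex of free $A$-modules whose differentials have entries in the radical, and let $a$ and $b$ be its lowest and highest degrees. If $a<b$, a map $X^a\to X^b$ with an entry $1$ is a chain map $X\to X[b-a]$ that is not null-homotopic. So $a=b$ and $B\simeq M_s(A)$ for some $s$. As $B$ is local, $s=1$. $\square$

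\medskip
We also use that derived equivalent orders have isomorphic centers, as $R$-algebras (see \cite[Proposition 9.2]{R1} and \cite[Proposition 2.5]{R2}).

\begin{Lem}\label{genus}
Let $L$ and $N$ be finitely generated modules over a commutative noetherian ring. If $\add L_\fm=\add N_\fm$ for all maximal ideals $\fm$, then $\add L=\add N$. In particular, $\End(L)$ and $\End(N)$ are Morita equivalent.
\end{Lem}

{\it Proof.} We have $N\in\add L$ exactly when the composition map $\Hom(L,N)\otimes\Hom(N,L)\to\End(N)$ is surjective. This can be tested locally. $\square$

\subsection{Cyclic modules over polynomial algebras}

Put $M(f):=R[x]/(f)$. For monic polynomials $h_1,\dots,h_t\in R[x]$, define
$$L(h_1,\dots,h_t):=\bigoplus_{j=1}^tM(h_1\cdots h_j),\qquad E(h_1,\dots,h_t):=\End_{R[x]}\big(L(h_1,\dots,h_t)\big).$$
For powers of one irreducible polynomial over a field, the following is \cite[Lemmas 2.11 and 2.12]{LX}. The same exact sequence works in general.

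\begin{Lem}\label{swap}
The derived equivalence class of $E(h_1,\dots,h_t)$ does not depend on the ordering of $h_1,\dots,h_t$.
\end{Lem}

{\it Proof.} It suffices to exchange $g:=h_j$ and $h:=h_{j+1}$. Put $u=h_1\cdots h_{j-1}$. This exchange replaces the summand $M(ug)$ by $M(uh)$. Let $N$ be the sum of the other summands. There is an exact sequence
$$0\lra M(ug)\stackrel{\alpha}\lra M(u)\oplus M(ugh)\stackrel{\beta}\lra M(uh)\lra0,\qquad \alpha(a)=(a,ha),\quad\beta(a,b)=ha-b,$$
whose middle term $N'$ lies in $\add N$. Each of the summands $M(w)$ of $N$ satisfies $w\mid u$ or $ugh\mid w$.

Suppose $w\mid u$. Then every map $M(ug)\to M(w)$ factors through $M(u)$. Moreover, $\Hom(M(w),M(uh))$ is generated by $1\mapsto h\cdot(u/w)$, which lifts to $M(u)$. Suppose $ugh\mid w$. Then $\Hom(M(ug),M(w))$ is generated by $1\mapsto h\cdot w/(ugh)$, which extends to $M(ugh)$. Moreover, every map $M(w)\to M(uh)$ lifts along $\beta$, because $w$ annihilates $N'$.

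So the sequence stays exact under $\Hom(N,-)$ and $\Hom(-,N)$; that is, it is $\add N$-split in the sense of Hu and Xi. By \cite[Theorem 1.1]{HX2}, $\End(N\oplus M(ug))$ and $\End(N\oplus M(uh))$ are derived equivalent. Explicitly, $N\oplus(M(ug)\to N')$, with $N$ and $N'$ in degree $0$, is a tilting complex, and $H^0$ maps its endomorphism algebra isomorphically onto $\End(N\oplus M(uh))$. This isomorphism is $R$-linear. $\square$

\section{Equivalence relations of flat matrices}\label{sec3}

\subsection{Flat matrices}

Let $c\in M_n(R)$, and let $a_1\mid a_2\mid\cdots\mid a_n$ be the monic invariant factors of $xI_n-c$ over $K[x]$, including those equal to $1$. Put $a_0=1$. By Gauss's lemma, all $a_i$ and all their monic factors in $K[x]$ lie in $R[x]$. The product $D_j:=a_1\cdots a_j$ is the monic greatest common divisor in $K[x]$ of the $j\times j$ minors of $xI_n-c$. Frobenius's dimension formula \cite[pp.~105--106]{We} reads
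\begin{equation}\label{frob}
\dim_KS_n(c,K)=\sum_{i=1}^n\big(2(n-i)+1\big)\deg a_i=n+2\sum_{j=1}^{n-1}\deg D_j.
\end{equation}

\begin{Def}
The matrix $c$ is \emph{flat} if the cokernel of $\ad c:M_n(R)\to M_n(R)$, $a\mapsto ca-ac$, is torsion-free, and hence free.
\end{Def}

\begin{Lem}\label{flat}
The following are equivalent.

$(a)$ $c$ is flat.

$(b)$ $\dim_kS_n(c,k)$ is the same for all residue fields $k$ of $R$.

$(c)$ For each $j$, the ideal of $R[x]$ generated by the $j\times j$ minors of $xI_n-c$ is $(D_j)$.

$(d)$ $L_c$ and $\bigoplus_{i=1}^nM(a_i)$ become isomorphic after localization at any prime ideal of $R[x]$.

$(e)$ For each residue field $k$, the invariant factors of $c$ over $k$ are the images of the $a_i$.
\end{Lem}

{\it Proof.} $(a)\Leftrightarrow(b)$. Over $k$, the kernel and the cokernel of $\ad c$ have the same dimension. A finitely generated $R$-module is free exactly when its dimensions over all residue fields agree.

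$(b)\Rightarrow(c)$. Since $D_j$ is monic, it divides the minors in $R[x]$. So their ideal is $D_jJ_j$ for an ideal $J_j$ of $R[x]$, and $J_n=R[x]$. Comparing (\ref{frob}) over $K$ and over $k$ gives $J_jk[x]=k[x]$ for every residue field $k$. Hence $J_j$ lies in no maximal ideal of $R[x]$.

$(c)\Rightarrow(d)$. Consider a square matrix with nonzero determinant over a local domain, all of whose ideals of minors are principal. Some entry $a$ generates the ideal of all entries. Row and column operations then produce ${\rm diag}(a,Y)$, where $a$ divides all entries of $Y$. The ideal of $j\times j$ minors is $a$ times the ideal of $(j-1)\times(j-1)$ minors of $Y$. By induction, the matrix is equivalent to a diagonal one in which each diagonal entry divides the next. Apply this to the localizations of $xI_n-c$, whose cokernel is $L_c$. By $(c)$, the diagonal entries are the $a_i$ up to units.

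$(d)\Rightarrow(e)$. Locally isomorphic $k[x]$-modules of finite length are isomorphic.

$(e)\Rightarrow(b)$. This follows from (\ref{frob}). $\square$

\medskip
For a permutation $\sigma$ and any field $k$, the dimension of $S_n(c_\sigma,k)$ is the number of orbits of $\langle\sigma\rangle$ on ordered pairs. So permutation matrices are flat.

\subsection{Definitions of $M$- and $D$-equivalence}\label{sec3.2}

Call two monic irreducible polynomials $q,q'\in R[x]$ \emph{adjacent} if $(q,q')\neq R[x]$. This makes the set of monic irreducible factors of a monic polynomial $f$ into a graph. For each connected component, form the product of its members, taken with their multiplicities in $f$. We call these products the \emph{connected factors} of $f$. They are pairwise comaximal, and their product is $f$.

For a flat matrix $c\in M_n(R)$, put $f_i:=a_i/a_{i-1}$, and let $\G_c$ be the multiset of all connected factors of $f_1,\dots,f_n$. The product of its members is the minimal polynomial $a_n$, and $R[c]\simeq R[x]/(a_n)$. For a second flat matrix $d\in M_m(R)$, we write $b_j$ for the invariant factors, and put $b_0=1$ and $g_j:=b_j/b_{j-1}$.

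\begin{Def}\label{equiv}
Flat matrices $c\in M_n(R)$ and $d\in M_m(R)$ are called

$(1)$ \emph{$M$-equivalent} if there is an algebra isomorphism $\varphi:R[c]\to R[d]$ which, for each maximal ideal $\fm$ of $R[c]$, carries the set of ideals $\{a_i(c)R[c]_\fm\mid 0\le i\le n\}$ onto the set $\{b_j(d)R[d]_{\varphi(\fm)}\mid0\le j\le m\}$;

$(2)$ \emph{$D$-equivalent} if there are an algebra isomorphism $\varphi:R[c]\to R[d]$ and a bijection of multisets $\G_c\to\G_d$, $h\mapsto h'$, such that $\varphi\big(h(c)R[c]\big)=h'(d)R[d]$ for all $h\in\G_c$.
\end{Def}

Suppose that $R$ is a field. Let $q$ be a monic irreducible factor of $a_n$, and let $e_1<\dots<e_s$ be its distinct exponents in the elementary divisors of $c$. The corresponding local factor of $R[c]$ is $R[x]/(q^{e_s})$. The proper ideals of this factor that occur in (1) are the powers of its maximal ideal with exponents $e_1,\dots,e_s$. The powers of $q$ in $\G_c$ have the exponents $e_1,e_2-e_1,\dots,e_s-e_{s-1}$. So over a field Definition \ref{equiv} agrees with \cite[Definition 3.1]{LX}.

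\begin{Lem}\label{str}
Let $c\in M_n(R)$ be flat and put $Z=R[c]$.

$(1)$ $\add L_c=\add L(h_1,\dots,h_t)$ for some ordering $h_1,\dots,h_t$ of $\G_c$.

$(2)$ The center of $S_n(c,R)$ is $Z$.

$(3)$ For a prime ideal $\fp$ of $Z$, the category $\add(L_c)_\fp$ is Krull--Schmidt. Its indecomposable objects are the modules $Z_\fp/a_iZ_\fp$ with $f_i(c)\in\fp$, and these are pairwise non-isomorphic.
\end{Lem}

{\it Proof.} (1) List the connected factors of $f_1$ first, then those of $f_2$, and so on. Every $a_i\neq1$ is then one of the products $h_1\cdots h_j$. At a maximal ideal of $R[x]$, at most one connected factor of each $f_i$ is a non-unit. So every product $h_1\cdots h_j$ is locally a unit multiple of some $a_i$ with $0\le i\le n$. Now use Lemmas \ref{flat}$(d)$ and \ref{genus}.

(2) By (1), $Z\simeq M(a_n)$ lies in $\add L_c$. Thus $L_c$ is a generator over $Z$, and the center of its endomorphism algebra is $Z$.

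(3) By Lemma \ref{flat}$(d)$, $(L_c)_\fp$ is the direct sum of the modules $Z_\fp/a_iZ_\fp$. The nonzero ones have local endomorphism rings. Since $R[x]$ is a domain, the inclusion $a_iZ_\fp\subseteq a_{i-1}Z_\fp$ is proper exactly when $f_i(c)\in\fp$. $\square$

\section{Derived equivalence classes}\label{sec4}

\subsection{Endomorphism algebras of tilting complexes}

The following proposition is the main step. Its proof rests on the self-duality of $\ad c$ under the trace form. Over a field, this is a concrete form of the Auslander--Reiten formula for finite-dimensional modules over the polynomial algebra.

\begin{Prop}\label{closure}
Let $c\in M_n(R)$ be flat, and let $X\in\Kb{\add L_c}$ be a tilting complex such that $B:=\End(X)$ is torsion-free over $R$. Then the $R[x]$-module $N:=\bigoplus_jH^j(X)$ is free of finite rank over $R$, the matrix $d$ of $x$ on $N$ is flat, and taking cohomology gives an isomorphism of $R[x]$-algebras $B\to\End_{R[x]}(N)$.
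\end{Prop}

{\it Proof.} {\it Step 1: a duality.} Consider the total Hom complexes $U:=\Hom^\bullet_{R[x]}(X,X)$ and $V:=\Hom^\bullet_R(X,X)$. The map $\partial:V\to V$, $v\mapsto xv-vx$, is a chain map with kernel $U$. Let $W$ be its cokernel. Each $\Hom_R(X^i,X^j)$, with the operator $\partial$, is a direct summand of a finite sum of copies of $M_n(R)$ with the operator $\ad c$. As $c$ is flat,
\begin{equation}\label{four}
0\lra U\lra V\stackrel{\partial}\lra V\lra W\lra0
\end{equation}
is an exact sequence of bounded complexes of finitely generated free $R$-modules.

For $v\in V^i$ and $v'\in V^{-i}$, put $\langle v,v'\rangle=\sum_j(-1)^j\,{\rm tr}(vv'|_{X^j})$. This pairing is perfect. It is compatible with the differentials, because the alternating trace vanishes on boundaries. So it identifies $V$ with the complex $V^*=\Hom_R(V,R)$. Since $\langle\partial v,v'\rangle=-\langle v,\partial v'\rangle$, we get $W^*\simeq\ker\partial=U$. Hence $W\simeq U^*$.

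The only nonzero cohomology of $U$ is $H^0(U)=B$, which is free. So $U$ is homotopy equivalent to $B$, and $W$ is homotopy equivalent to $B^*$, both placed in degree $0$.

\smallskip
{\it Step 2: the residue fields.} Let $k$ be a residue field of $R$, and denote $k\otimes_R-$ by a subscript $k$. The sequence (\ref{four}) stays exact over $k$. Let $C$ be the cone of $\partial:V_k\to V_k$, shifted by $[-1]$. There is a triangle $U_k\to C\to W_k[-1]\to U_k[1]$, and $W_k[-1]$ has cohomology only in degree $1$. Therefore $H^i(C)=0$ for $i<0$, and $H^0(C)=B_k$. Now use the exact sequence
$$H^{i-1}(V_k)\stackrel{\partial}\lra H^{i-1}(V_k)\lra H^i(C)\lra H^i(V_k)\stackrel{\partial}\lra H^i(V_k).$$
For $i<0$ it shows that $\partial$ is injective on the finite-dimensional space $H^i(V_k)$, and so bijective. For $i=0$ it then identifies $B_k$ with the kernel of $\partial$ on $H^0(V_k)$. Since $k$ is a field,
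$$\ker\big(\partial|_{H^i(V_k)}\big)=\bigoplus_j\Hom_{k[x]}\big(H^j(X_k),H^{j+i}(X_k)\big).$$
Two finite-dimensional $k[x]$-modules whose supports meet admit nonzero maps in both directions. We conclude:

(i) the $k[x]$-modules $H^j(X_k)$, $j\in\ZZ$, have pairwise disjoint supports;

(ii) taking cohomology gives an isomorphism $B_k\to\End_{k[x]}\big(\bigoplus_jH^j(X_k)\big)$.

\smallskip
{\it Step 3: return to $R$.} Let $p$ be a prime element and $k=R/pR$. For every $j$ there is an exact sequence of $R[x]$-modules
$$0\lra H^j(X)/pH^j(X)\lra H^j(X_k)\lra\{y\in H^{j+1}(X)\mid py=0\}\lra0.$$
Suppose that a maximal ideal $\fm$ of $R[x]$ lies in the support of the last term. Then $\fm$ lies in the support of $H^j(X_k)$. Also $p\in\fm$ and $H^{j+1}(X)_\fm\ne0$. By Nakayama's lemma, $\fm$ lies in the support of $H^{j+1}(X)/pH^{j+1}(X)$, and hence in that of $H^{j+1}(X_k)$. This contradicts (i). Thus $N$ is free over $R$, and $N_k=\bigoplus_jH^j(X_k)$ for every residue field $k$.

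Let $\rho:B\to\End_{R[x]}(N)$ be given by taking cohomology. By (ii), the composite
$$B_k\stackrel{\rho_k}\lra\End_{R[x]}(N)_k\lra\End_{k[x]}(N_k)$$
is bijective. The second map is injective, because $\End_{R[x]}(N)$ is the kernel of an endomorphism of the free module $\End_R(N)$ and so is a direct summand of it. Thus $\rho_k$ is bijective for every $k$, and therefore $\rho$ is bijective. Finally, the centralizer of $d$ over each $k$ has dimension equal to the rank of $B$. So $d$ is flat by Lemma \ref{flat}. $\square$

\subsection{The classification: Proofs of Theorems \ref{field} and \ref{pid}}

Over a field, Li and Xi recover the differences of exponents from the Cartan matrix \cite[Lemma 2.18]{LX}. We use a Cartan form at every prime ideal of the center and glue the resulting bijections. They are canonical because of the following special case of Eichler's theorem on orthogonal decompositions \cite{Ei}.

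\begin{Lem}\label{lattice}
Let two free abelian groups of finite rank carry positive definite symmetric forms and orthogonal bases. Then an isometric isomorphism between them maps each basis vector to a basis vector or to its negative.
\end{Lem}

{\it Proof.} A primitive vector other than a basis vector or its negative has at least two nonzero coordinates, so it is a sum of two nonzero orthogonal vectors. A basis vector $\delta$ is not such a sum. Indeed, both summands would be shorter than $\delta$, so both would have $\delta$-coordinate zero. This describes the basis up to signs in terms of the form. $\square$

\begin{Prop}\label{nec}
Let $c\in M_n(R)$ and $d\in M_m(R)$ be flat. If $S_n(c,R)$ and $S_m(d,R)$ are derived (respectively, Morita) equivalent, then $c$ and $d$ are $D$-equivalent (respectively, $M$-equivalent).
\end{Prop}

{\it Proof.} Put $A=S_n(c,R)$, $B=S_m(d,R)$ and $Z=R[c]$. Choose a tilting complex $X\in\Kb{\add L_c}$ and identify $B$ with $\End(X)$. The action of $Z$ on $X$ defines an algebra map $\varphi$ from $Z$ to the center $R[d]$ of $B$. By Proposition \ref{closure} and Lemma \ref{str}(2), the center of $\End(X)$ is generated by the action of $x$. So $\varphi$ is surjective. The centers of $A$ and $B$ are free of the same rank, so $\varphi$ is bijective. We identify $R[d]$ with $Z$ through $\varphi$. Polynomials attached to $c$, evaluated at $c$, and polynomials attached to $d$, evaluated at $d$, are then all elements of $Z$.

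In the Morita case we may take $X$ to be a module with $\add X=\add L_c$. For each maximal ideal $\fm$ of $Z$, we obtain a $Z_\fm$-linear equivalence $\add(L_d)_\fm\to\add(L_c)_\fm$. By Lemma \ref{str}(3), the indecomposable objects have the form $Z_\fm/I$. The ideal $I$ is preserved, as it is the annihilator of the endomorphism ring. So $c$ and $d$ are $M$-equivalent. We turn to the derived case.

\smallskip
{\it Step 1: Grothendieck groups.} For a prime ideal $\fp$ of $Z$ and $1\le i\le n$, put
$$\delta_i=[Z_\fp/a_iZ_\fp]-[Z_\fp/a_{i-1}Z_\fp]\in K_0(A_\fp).$$
By Lemma \ref{str}(3), $\delta_i=0$ if $f_i\notin\fp$, and the other $\delta_i$ form a basis. For $\fq\subseteq\fp$, localization sends $\delta_i\in K_0(A_\fp)$ to $\delta_i\in K_0(A_\fq)$. Define $\delta'_j\in K_0(B_\fp)$ in the same way from the $b_j$. Lemma \ref{basic} gives isomorphisms $\theta_\fp:K_0(B_\fp)\to K_0(A_\fp)$ that commute with localization.

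\smallskip
{\it Step 2: Cartan forms.} The minimal primes of $Z$ are the ideals $\fq=qZ$ for the monic irreducible factors $q$ of $a_n$. Each $Z_\fq$ is an artinian ring whose ideals form a chain. Let $\lambda_\fq(z)$ be the length of $Z_\fq/zZ_\fq$. For a monic divisor $f$ of $a_n$, the number $\lambda_\fq(f)$ is the multiplicity of $q$ in $f$. Define a bilinear form on $K_0(A_\fq)$ by
$$\chi_\fq([P],[P'])={\rm length}_{Z_\fq}\Hom(P,P').$$
Its value on $Z_\fq/a_iZ_\fq$ and $Z_\fq/a_jZ_\fq$ is $\lambda_\fq(a_{\min(i,j)})$. Hence
\begin{equation}\label{diag}
\chi_\fq(\delta_i,\delta_i)=\lambda_\fq(f_i),\qquad\chi_\fq(\delta_i,\delta_j)=0\quad(i\ne j).
\end{equation}
The same holds for $B$, with $\delta'_j$ and $g_j$. The map $\theta_\fq$ preserves these forms, since for $Y,Y'\in\add X_\fq$ the complex $\Hom^\bullet(Y,Y')$ has cohomology only in degree $0$.

For an arbitrary prime $\fp$, let $\chi_\fp$ be the sum of the pullbacks of the forms $\chi_\fq$, over all minimal primes $\fq\subseteq\fp$. Then $\theta_\fp$ is an isometry for the forms $\chi_\fp$. If $f_i\in\fp$, some irreducible factor of $f_i$ lies in $\fp$, so $\chi_\fp(\delta_i,\delta_i)>0$; likewise for $B$. By (\ref{diag}) and Lemma \ref{lattice}, there is a unique bijection
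$$\pi_\fp:\{j\mid g_j\in\fp\}\lra\{i\mid f_i\in\fp\}\qquad\mbox{with}\qquad\theta_\fp(\delta'_j)=\pm\delta_{\pi_\fp(j)}.$$

\smallskip
{\it Step 3: gluing.} Let $\Omega_c$ be the set of pairs $(i,\fp)$ with $f_i\in\fp$, ordered by $(i,\fq)\le(i,\fp)$ for $\fq\subseteq\fp$. Pairs with different first entries are incomparable. Define $\Omega_d$ in the same way. Since the $\theta_\fp$ and their inverses commute with localization, the map $(j,\fp)\mapsto(\pi_\fp(j),\fp)$ is an isomorphism of posets $\Omega_d\to\Omega_c$.

Let $V(h)$ be the set of primes of $Z$ containing $h$. The connected components of the poset $\Omega_c$ are the sets $\{i\}\times V(h)$, where $h$ is a connected factor of $f_i$. Indeed, each prime in $V(f_i)$ contains $qZ$ for an irreducible factor $q$ of $f_i$, and two such factors lie in a common prime exactly when they are adjacent. So the components are indexed by $\G_c$, and we obtain a bijection $\G_c\to\G_d$, $h\mapsto h'$, with $V(h)=V(h')$.

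Suppose that $\{i\}\times V(h)$ corresponds to $\{j\}\times V(h')$. For a minimal prime $\fq\in V(h)$, (\ref{diag}) gives
$$\lambda_\fq(h)=\lambda_\fq(f_i)=\lambda_\fq(g_j)=\lambda_\fq(h').$$
For the other minimal primes, both ends are zero. Thus $h$ and $h'$ generate the same ideal of $K\otimes_RZ=\prod_\fq Z_\fq$. Both $Z/hZ$ and $Z/h'Z$ are free over $R$, because $h$ and $h'$ are monic divisors of the respective minimal polynomials. It follows that $hZ=Z\cap h(K\otimes_RZ)=h'Z$. So $c$ and $d$ are $D$-equivalent. $\square$

\medskip
{\bf Proof of Theorem \ref{pid}}. Part (2) follows from Proposition \ref{closure}, and necessity in (1) is Proposition \ref{nec}.

Suppose that $c$ and $d$ are $M$-equivalent through $\varphi$, and view $L_d$ as an $R[c]$-module through $\varphi$. Then $\add(L_c)_\fm=\add(L_d)_\fm$ for all maximal ideals $\fm$, by Lemma \ref{str}(3). Lemma \ref{genus} gives a Morita equivalence.

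Suppose that $c$ and $d$ are $D$-equivalent through $\varphi$ and $h\mapsto h'$. For any ordering $h_1,\dots,h_t$ of $\G_c$, the map $\varphi$ carries the ideal generated by $h_1\cdots h_j$ to the ideal generated by $h'_1\cdots h'_j$. Therefore
\begin{equation}\label{transport}
E(h_1,\dots,h_t)\simeq E(h'_1,\dots,h'_t).
\end{equation}
By Lemmas \ref{str}(1) and \ref{swap}, the two sides are derived equivalent to $S_n(c,R)$ and $S_m(d,R)$, respectively. $\square$

\medskip
{\bf Proof of Theorem \ref{field}}. Over a field, every matrix is flat and every finite-dimensional algebra is an order. Each of the three kinds of equivalence is a derived equivalence. So if $B$ is equivalent to $S_n(c,R)$ in one of the three senses, then $B\simeq S_m(d,R)$ for some $d$, by Theorem \ref{pid}(2). The Morita and derived statements now follow from Theorem \ref{pid}(1), and the almost $\nu$-stable statement follows from the theorem of Li and Xi. $\square$

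\subsection{Arbitrary matrices: Proof of Theorem \ref{wild}}

We realize $\Lambda$ by a configuration of subspaces, a device that goes back to Brenner \cite{Br}, and then lift the configuration to an $R[x]$-module.

Choose a basis of $\Lambda$, so that $\Lambda=k^r$, and let $u_1,\dots,u_r\in M_r(k)$ be the right multiplications by the basis elements. Their common centralizer is the algebra of left multiplications, which we identify with $\Lambda$. Put $t=r+3$ and
$$W=\{(y,\,z,\,y+z,\,y+u_1z,\,\dots,\,y+u_rz)\mid y,z\in k^r\}\subseteq(k^r)^t.$$
Let $L$ be the preimage of $W$ in $F:=(R^r)^t$. Since $R$ is not a field, it is infinite, and we fix distinct elements $\alpha_1,\alpha_2,\dots$ of $R$. Let $x$ act on the $i$-th factor of $F$ as $p^2\alpha_i$. Then $xL\subseteq p^2F\subseteq pL$. Define $c_\Lambda$ to be the matrix of $x$ in an $R$-basis of $L$.

(1) Over a field in which $p=0$, the matrix $c_\Lambda$ is zero. Over a field in which $p\ne0$, it is similar to the diagonal matrix of $x$ on $F$, because $L[1/p]=F[1/p]$. In both cases the similarity class depends only on $r$.

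(2) An endomorphism of the $R[x]$-module $L$ preserves the eigenspaces of $x$ over $K$, so it is a tuple $(v_1,\dots,v_t)\in M_r(K)^t$. The projection of $L$ to each factor is all of $R^r$, so $v_i\in M_r(R)$. Such a tuple preserves $L$ exactly when its reduction $(\bar v_i)$ modulo $p$ preserves $W$. This means that
$$\bar v_3(y+z)=\bar v_1y+\bar v_2z,\qquad\bar v_{3+j}(y+u_jz)=\bar v_1y+u_j\bar v_2z$$
for all $y$, $z$ and $j$. Taking $z=0$ and then $y=0$, we find that the centralizer matrix algebra of $c_\Lambda$ is
$$O_\Lambda=\{(v_1,\dots,v_t)\in M_r(R)^t\mid\bar v_1=\dots=\bar v_t\in\Lambda\}.$$

Let $R'$ be the localization of $R$ at $pR$. Put $O'_\Lambda=R'\otimes_RO_\Lambda$ and $J=pM_r(R')^t$. Then $J^2\subseteq pO'_\Lambda$ and $O'_\Lambda/J\simeq\Lambda$, so $O'_\Lambda$ is local. The ideal $J$ is determined by the algebra $O'_\Lambda$: it is the sum of the intersections of $O'_\Lambda$ with the simple factors of $K\otimes_R O'_\Lambda=M_r(K)^t$. If $O_\Lambda$ and $O_{\Lambda'}$ are derived equivalent, then $O'_\Lambda\simeq O'_{\Lambda'}$ by Lemma \ref{basic}(1) and (3). Hence $\Lambda\simeq\Lambda'$.

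Conversely, suppose $\Lambda\simeq\Lambda'$. Then $\Lambda'=g\Lambda g^{-1}$ inside $M_r(k)$ for some $g\in{\rm GL}_r(k)$. Build a module $\tilde L$ as above from the matrices $gu_jg^{-1}$. Its endomorphism algebra is $O_{\Lambda'}$. A lift of $g$ to ${\rm GL}_r(R')$, acting on every factor, gives an isomorphism $R'\otimes_RL\simeq R'\otimes_R\tilde L$ of $R'[x]$-modules. Also $L[1/p]=\tilde L[1/p]$. So $L$ and $\tilde L$ are isomorphic at every maximal ideal of $R[x]$. By Lemma \ref{genus}, $O_\Lambda$ and $O_{\Lambda'}$ are Morita equivalent, and in particular derived equivalent. $\square$

\subsection{Morita classes and permutation matrices: Proofs of Corollaries \ref{list} and \ref{perm}}

{\bf Proof of Corollary \ref{list}}. The displayed algebras are derived equivalent to $S_n(c,R)$ by Lemmas \ref{str}(1) and \ref{swap}. Conversely, an order derived equivalent to $S_n(c,R)$ is isomorphic to $S_m(d,R)$ with $d$ flat and $D$-equivalent to $c$. By Lemma \ref{str}(1) for $d$ and (\ref{transport}), it is Morita equivalent to one of the displayed algebras.

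Let $R$ be a field. The condition on the exponents says that, for each $q$, the powers of $q$ in $\G_c$ are all equal. If it holds, then $D$-equivalence with $c$ implies $M$-equivalence with $c$. If it fails for some $q$, reordering the powers of $q$ changes the set of exponents of $q$ and no other. This changes the number of local factors of $R[c]$ having a given isomorphism type and a given set of exponents. The resulting matrix is $D$-equivalent, but not $M$-equivalent, to $c$. $\square$

\medskip
{\bf Proof of Corollary \ref{perm}}. Let $\ell_1,\dots,\ell_r$ be the cycle lengths of $\sigma$, so that $L_{c_\sigma}\simeq\bigoplus_jM(x^{\ell_j}-1)$. If $g$ is the greatest common divisor of a family of the $\ell_j$, then the corresponding polynomials $x^{\ell_j}-1$ generate the ideal $(x^g-1)$. At each maximal ideal, one of them alone generates it. Lemma \ref{genus} now gives
$$\add L_{c_\sigma}=\add\bigoplus_{g\in\gcd(\sigma)}M(x^g-1).$$
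So $\gcd(\sigma)=\gcd(\tau)$ implies Morita equivalence, and hence derived equivalence. By Theorem \ref{pid}, it remains to show that $D$-equivalence implies $\gcd(\sigma)=\gcd(\tau)$.

For $e\ge1$ put $I(e)=\{j\mid e\mbox{ divides }\ell_j\}$, and let $\mathcal D$ be the set of $e$ with $I(e)\ne\varnothing$. For $e,e'\in\mathcal D$, write $e\sim e'$ if $I(e)=I(e')$. Define $\mathcal D'$ and $\approx$ in the same way for $\tau$. An element $e\in\mathcal D$ lies in $\gcd(\sigma)$ exactly when there is no prime $p$ with $e\sim pe$.

For $e\in\mathcal D$, the cyclotomic polynomial $\Phi_e$ divides the last $|I(e)|$ invariant factors, each once. So it divides exactly one $f_i$, and $i$ is determined by $|I(e)|$. For $e<e'$, the polynomials $\Phi_e$ and $\Phi_{e'}$ are adjacent in $\ZZ[x]$ exactly when $e'/e$ is an integral power of a prime \cite{Ap}. It follows that $\Phi_e$ and $\Phi_{e'}$ divide the same member of $\G_{c_\sigma}$ exactly when $e\sim e'$. Indeed, adjacent factors of one $f_i$ have nested sets $I$ of equal size. Conversely, $e$ is joined to $\gcd\{\ell_j\mid j\in I(e)\}$ by multiplications by primes that do not change $I$.

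A $D$-equivalence matches the minimal primes of $\ZZ[c_\sigma]$ and $\ZZ[c_\tau]$. So it induces a bijection $\iota:\mathcal D\to\mathcal D'$ that preserves adjacency and carries $\sim$ to $\approx$. The cyclotomic fields of $e$ and $\iota(e)$ are isomorphic. Thus $\iota$ fixes multiples of $4$, and it sends $o$ and $2o$ into $\{o,2o\}$ for odd $o$. If $p$ is an odd prime, $o$ is odd and $po\in\mathcal D$, then adjacency forces $\iota$ to fix both $o$ and $po$ or to double both. So $\iota$ fixes all odd elements or doubles them all.

In the first case $\iota$ is the identity, and we are done. In the second case, since $\mathcal D$ and $\mathcal D'$ are closed under divisors, $\mathcal D=\mathcal D'$ and $\iota$ exchanges $o$ and $2o$ for every odd $o\in\mathcal D$. For odd $o\in\mathcal D$ and an odd prime $p$, we have $I(2o)=I(2)\cap I(o)$ and $I(2po)=I(2)\cap I(po)$. Hence $o\sim po$ implies $2o\sim2po$, and likewise for $\approx$. Now suppose $e\sim pe$ with $p$ prime. We claim that $e\approx pe$.
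\begin{itemize}
\item If $4\mid e$, or if $p=2$ and $e$ is odd, then $\iota$ preserves the set $\{e,pe\}$.
\item If $p=2$ and $e=2o$ with $o$ odd, then $\iota$ gives $o\approx4o$, which implies $2o\approx4o$.
\item If $p$ and $e$ are odd, then $2e\sim2pe$, and $\iota$ gives $e\approx pe$.
\item If $p$ is odd and $e=2o$ with $o$ odd, then $\iota$ gives $o\approx po$, and so $2o\approx2po$.
\end{itemize}
This proves the claim. Its converse holds by symmetry, so $\gcd(\sigma)=\gcd(\tau)$. $\square$

\section{Examples and open questions}\label{sec5}

In the first two examples, $p$ is a prime element of $R$, and
$$U=M(x),\qquad V=M(x-p),\qquad P=M(x(x-p)).$$
We have $\Hom(U,V)=\Hom(V,U)=0$. The $R$-modules $\Hom(U,P)$, $\Hom(V,P)$ and $\Hom(P,U)$ are free of rank one. They are generated by multiplication by $x-p$, multiplication by $x$, and the projection, respectively.

\begin{Bsp}\label{ex1}
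Theorem \ref{pid}(2) fails without flatness. Let $L_c=U\oplus V\oplus P$. The centralizer of $c$ has dimension $8$ over $K$ and $10$ over $R/pR$. Let $C$ be the complex $U\to P$ given by $x-p$, with $P$ in degree $0$. Its differential is injective with cokernel $V$, and every map from $U$ to $V\oplus P$ factors through it. So $X=C\oplus V\oplus P$ is a tilting complex. The functor $H^0$ embeds $B=\End(X)$ in $\End(V\oplus V\oplus P)$. Hence $B$ is an order, and $K\otimes_RB\simeq K\times M_3(K)$. Every map $V\to C$ induces a multiple of $p$ on $H^0$, so $C\not\simeq V$.

Suppose $B\simeq S_m(d,R)$. Then $d$ is diagonalizable over $K$, with eigenspaces of dimensions $1$ and $3$. The idempotents of $B$ belonging to $C$ and $V$ have rank one in the factor $M_3(K)$. Their images in $L_d$ are therefore free of rank one, with $x$ acting by the same scalar. These images are isomorphic, which forces $C\simeq V$. So $B$ is not a centralizer matrix algebra.
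\end{Bsp}

\begin{Bsp}\label{ex2}
Theorem \ref{pid}(2) fails for algebras with torsion. Let $L_c=U\oplus P$; then $c$ is flat. Let $C$ be the complex $P\to U$ given by the projection, with $U$ in degree $0$. The induced map $\Hom(U,U)\to\Hom(P,U)$ is bijective. The induced map $\Hom(U,P)\to\Hom(U,U)$ is injective with cokernel $R/pR$. So $U\oplus C$ is a tilting complex with $\Hom(U,C)\simeq R/pR$. Its endomorphism algebra has torsion, whereas centralizer matrix algebras have none.
\end{Bsp}

\begin{Bsp}\label{ex3}
Derived equivalence cannot be tested one prime at a time. Over $\ZZ$, define flat matrices $c$ and $d$ by
$$L_c=L\big(x,\;x(x-2)(x-3)\big),\qquad L_d=L\big(x(x-2),\;x(x-3)\big).$$
The members of $\G_c$ have degrees $1$ and $3$, and those of $\G_d$ have degrees $2$ and $2$. A $D$-equivalence preserves these degrees, since $\deg h$ is the rank of $R[c]/h(c)R[c]$. So the two centralizers are not derived equivalent. Over $\ZZ_{(2)}$, however, both multisets become $\{\{x,\,x-3,\,x(x-2)\}\}$. Over $\ZZ_{(3)}$ both become $\{\{x,\,x-2,\,x(x-3)\}\}$, and at all other primes both become $\{\{x,\,x,\,x-2,\,x-3\}\}$. Thus the centralizers are derived equivalent over $\ZZ_{(p)}$ for every prime $p$.
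\end{Bsp}

We leave the following questions open.

\smallskip
{\bf Question 1}. For a flat matrix $c$, which algebras with torsion are derived equivalent to $S_n(c,R)$?

\smallskip
{\bf Question 2}. Let $R$ be any commutative noetherian ring, and suppose that the cokernel of $\ad c$ is projective. Does Theorem \ref{pid} still hold, with ``isomorphic'' replaced by ``Morita equivalent'' in part (2)?

\end{document}
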